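\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{The James function space is primary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $1<p<\infty$ let $V_p^0$ be the space of functions of vanishing
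$p$-variation on $[0,1]$; for $p=2$ this is the James function space
$JF$. We prove that every operator on $V_p^0$ is, on a suitable
interval, close in norm to a multiple of the identity. We deduce that
$V_p^0$, its dual, and Wiener's space of continuous functions of bounded
$p$-variation are primary. We characterize the complemented subspaces
isomorphic to $V_p^0$ and show that non-separability of the dual is not
sufficient. We also prove that the isomorphism class of $JF_X(\Omega)$
determines the dimension of $\Omega$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}
The James function space $JF$ of J. Lindenstrauss and C. Stegall
\cite{LS} is, together with the James tree space $JT$ \cite{J}, one of
the two original examples of a separable Banach space with non-separable
dual and no copy of $\ell_1$. It is also a space of classical analysis.
For $1<p<\infty$, Wiener's space $V_p$ consists of the functions
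$f:[0,1]\to\R$ with $f(0)=0$ for which
$$
\|f\|=\sup\Bigl\{\Bigl(\sum_{i=1}^m|f(t_i)-f(t_{i-1})|^p\Bigr)^{1/p}:
0=t_0<\dots<t_m=1\Bigr\}
$$
is finite. We write $V_p^c$ for $V_p\cap C[0,1]$, and $V_p^0$ for the
subspace on which these sums tend to zero with the mesh of the
partition. Then $JF$ is isometric to $V_2^0$, and $V_p$ is the second
dual of $V_p^0$ \cite{Ki}. The structure of $JF$ was studied by
S. Buechler \cite{Bu}, and by S.A. Argyros, A. Manoussakis and
M. Petrakis \cite{AMP}, who introduced its multidimensional versions.

A Banach space $Z$ is \emph{primary} if in every decomposition
$Z=Z_1\oplus Z_2$ one of the summands is isomorphic to $Z$. James'
quasi-reflexive space is primary by a theorem of P.G. Casazza \cite{Ca},
and $JT$ by a theorem of A.D. Andrew \cite{An}; see \cite{AK} for the
spaces $JT_p$ and for recent developments. For $JF$ the question was
raised by D. Apatsidis, S.A. Argyros and V. Kanellopoulos
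\cite[Problem 2]{AAK2} and, as far as we know, it has remained open. Our
main result answers it. We say that the identity of $Z$ \emph{factors
through} an operator $T$ if $BTA=\Id_Z$ for some operators $A,B$.

\smallskip
{\bf Theorem A.} Let $Z$ be one of the spaces $V_p^0$, $(V_p^0)^*$,
$V_p^c$. For every operator $T$ on $Z$, the identity of $Z$ factors
through $T$ or through $\Id-T$. The space $Z$ is primary, and its
algebra of operators has a unique maximal ideal. In particular $JF$ and
$JF^*$ are primary.
\smallskip

This rests on a rigidity property of operators. For an interval $I$, let
$P_I$ be the projection which keeps the increments of a function on $I$
and makes it constant on both sides of $I$.

\smallskip
{\bf Theorem B.} Let $T$ be an operator on $V_p^0$ and $\e>0$. Every
interval contains an interval $I$ such that
$\|P_I(T-\lambda\,\Id)P_I\|\le\e$ for some scalar $\lambda$.
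\smallskip

This is reminiscent of the behaviour of operators on $L_1$ \cite{ES},
\cite{Ka}; see \cite{Ap} for operators on the stopping time space. The
proof uses the copies of $c_0$ in $V_p^0$. Functions which oscillate on
widely separated scales along the same measure have a bounded sum
\cite[Section 5]{AMP}, \cite{AAK2}. If $T$ moved a fixed amount of
variation off the support of some function in every interval, we could
arrange such a sum so that the displaced variation accumulates, and $T$
would be unbounded.

The route to primarity proposed in \cite{AAK2} was a different one.
H.P. Rosenthal \cite{Ro} proved that every complemented subspace of
$C[0,1]$ with non-separable dual is isomorphic to $C[0,1]$, and the same
holds for $JT$ \cite{AAK1}. Problem 2 of \cite{AAK2} asks whether this
is true for $JF$, and whether every subspace of $JF$ with non-separable
dual contains $JF$. We show that both answers are negative, and we find
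the correct condition for complemented subspaces.

For an operator $T$ on $V_p^0$, let $D(T)$ be the set of points at which
some function in $T^{**}(V_p)$ is discontinuous. For a subspace $Y$
define $D(Y)$ in the same way from $Y^{**}\subset V_p$. It is shown in
\cite{AAK2} that $Y^*$ is separable if and only if $D(Y)$ is countable.
Let $\Delta$ be the Cantor set, and let $V_p^0(\Delta)$ consist of the
functions in $V_p^0$ which are affine on each gap of $\Delta$.

\smallskip
{\bf Theorem C.} Let $T$ be an operator on $V_p^0$.
\begin{enumerate}
\item The identity of $V_p^0(\Delta)$ factors through $T$ iff $D(T)$ is
uncountable, iff $T^*$ has non-separable range.
\item The identity of $V_p^0$ factors through $T$ iff $D(T)$ is
non-meagre.
\end{enumerate}

\smallskip
{\bf Theorem D.} The following hold.
\begin{enumerate}
\item A complemented subspace $Y$ of $V_p^0$ is isomorphic to $V_p^0$
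iff $D(Y)$ is non-meagre.
\item The space $V_p^0(\Delta)$ is complemented in $V_p^0$ and has
non-separable dual, but $V_p^0$ is not isomorphic to a quotient of it.
\item Every complemented subspace of $V_p^0$ with non-separable dual
contains a complemented copy of $V_p^0(\Delta)$. The space
$V_p^0(\Delta)$ is primary.
\item Some subspace of $V_p^0$ with non-separable dual contains no
isomorphic copy of $V_p^0$.
\end{enumerate}
\smallskip

Thus, in contrast with Milutin's theorem for $C(K)$ spaces,
$p$-variation distinguishes the interval from the Cantor set. This also
shows why Theorem A cannot be proved by restricting an operator to a
Cantor set.

Our last theorem concerns the spaces of \cite{AMP}. Let $X$ be a
reflexive space with a normalized $1$-symmetric basis $(e_i)$, and let
$\Omega$ be a non-empty bounded open subset of $\R^n$. Then
$JF_X(\Omega)$ is the completion of $L^1(\Omega)$ under the norm
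$\sup\|\sum_i(\int_{Q_i}f)e_i\|_X$, where the supremum is over finite
disjoint families of open boxes $Q_i\subset\Omega$ with sides parallel
to the axes.

\smallskip
{\bf Theorem E.} Let $X,Y$ be reflexive spaces with $1$-symmetric bases,
and let $\Omega\subset\R^n$, $\Omega'\subset\R^d$ be non-empty, bounded
and open. If $n>d$, then $JF_X(\Omega)$ does not embed isomorphically
into $JF_Y(\Omega')$.
\smallskip

For $X=Y$ and $\Omega'=(0,1)$ this is \cite[Corollary 3.7]{AMP}. The
case $d>1$ answers Problem 3 of that paper.

Section 1 collects the basic facts on $V_p^0$. Section 2 contains the
proof of Theorem B, in a more general form which is needed later, and
Section 3 that of Theorem A. In Section 4 we prove Theorem C and the
first three parts of Theorem D. Section 5 contains the two non-embedding
results, Theorem D(4) and Theorem E. In the last section we list some
questions that we leave open, and we observe that $JF_X$ need not
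contain $c_0$, which answers Problem 4 of \cite{AMP}.

\section{Preliminaries on $V_p^0$.}
We fix $1<p<\infty$, with conjugate exponent $p'$, and write $V=V_p^0$.
Scalars are real, and $[\,\cdot\,]$ denotes closed linear span. An
\emph{interval} is a closed non-degenerate subinterval of $[0,1]$, and a
\emph{family} is a finite set of intervals with disjoint interiors. For
$J=[a,b]$ and a family $\cJ$ we put
$$
f(J)=f(b)-f(a),\qquad v(f,\cJ)=\Bigl(\sum_{J\in\cJ}|f(J)|^p\Bigr)^{1/p}.
$$

We use the following facts from \cite{Ki} and \cite[Section 3 and
Theorem 6.1]{AMP}. The Lipschitz functions are dense in $V$. The
evaluations $\delta_t$ span a dense subspace of $V^*$. We have
$V^{**}=V_p$ with $\langle g,\delta_t\rangle=g(t)$, so on bounded
subsets of $V_p$ the weak$^*$ topology is that of pointwise convergence.
Every function in $V_p$ has one-sided limits.

Let $K\subset[0,1]$ be compact, with more than one point. We denote by
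$P_Kf$ the function which equals $f-f(\min K)$ on $K$, is affine on each
gap of $K$, and is constant to the left and to the right of $K$. Then
\begin{equation}\label{e11}
\|P_Kf\|=\sup\{v(f,\cJ):\text{the intervals of $\cJ$ have endpoints in }K\}.
\end{equation}
For finite $K$ this is \cite[Proposition 2.1]{AMP}. The general case
follows, since on any given finite set $P_Kf$ agrees with $P_{K_0}f$ for
some finite $K_0\subset K$. As $P_K$ preserves Lipschitz functions, it
is a norm one projection on $V$. We put $V(K)=P_KV$.

Composition with a continuous non-decreasing map of $[0,1]$ onto itself
is an isometry of each of $V$, $V_p^c$, $V_p$ into itself. In the same
way an increasing homeomorphism between two compact sets, extended
affinely to the gaps, induces an isometry between the corresponding
spaces $V(K)$. Thus $V(I)$ is isometric to $V$ for every interval $I$,
and $V(K)$ is isometric to $V(\Delta)$ for every Cantor set $K$.

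For every family $\cI$ we have
\begin{equation}\label{e12}
\sum_{I\in\cI}\|P_If\|^p\le\|f\|^p .
\end{equation}
If $f\in V_p^c$, then $t\mapsto\|P_{[0,t]}f\|^p$ is continuous
\cite[Chapter 5]{FV}. It is therefore the distribution function of an
atomless measure $\omega_f$ of mass $\|f\|^p$. This measure vanishes on
every interval on which $f$ is constant, and by superadditivity
\begin{equation}\label{e13}
|f(I)|^p\le\|P_If\|^p\le\omega_f(I).
\end{equation}

The \emph{ramp} $\rho_I$ is the norm one function in $V(I)$ which rises
affinely from $0$ to $1$ on $I$. A \emph{bridge} on $I$ is a function in
$V_p^c$ which vanishes outside the interior of $I$. If $b_i$ are bridges
on intervals with disjoint interiors, then for each interval $J$ at most
two of the numbers $b_i(J)$ are non-zero. Hence
\begin{equation}\label{e14}
\Bigl|\sum_ib_i(J)\Bigr|^p\le2^{p-1}\sum_i|b_i(J)|^p,\qquad
\Bigl\|\sum_ib_i\Bigr\|\le2\Bigl(\sum_i\|b_i\|^p\Bigr)^{1/p}.
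\end{equation}

\begin{lemma}\label{l11}
Let $Z$ be one of the spaces $V$, $V(\Delta)$, $V_p^c$, $V^*$. A
complemented subspace of $Z$ which contains a complemented copy of $Z$
is isomorphic to $Z$.
\end{lemma}
\begin{proof}
Let $K$ be $[0,1]$ or $\Delta$. Choose two-sided limit points
$a_1<b_1<a_2<b_2<\dots$ of $K$ and put $K_n=K\cap[a_n,b_n]$. By
\eqref{e14}, the map
$$
(f_n)_n\mapsto\sum_n\bigl(f_n-f_n(1)\rho_{[b_n,a_{n+1}]}\bigr)
$$
is bounded from $(\sum_nV(K_n))_{\ell_p}$ to $V(K)$. By \eqref{e12},
$f\mapsto(P_{K_n}f)_n$ is a bounded left inverse. So $\ell_p(V(K))$ is
isomorphic to a complemented subspace of $V(K)$, and hence to $V(K)$
itself. The same formulas give $V_p^c\cong\ell_p(V_p^c)$, and duality
gives $V^*\cong\ell_{p'}(V^*)$. The lemma follows by Pe\l czy\'nski's
decomposition method.
\end{proof}

We shall use this together with the following remark: if the identity of
$Z$ factors through a projection $P$, then the range of $P$ contains a
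complemented copy of $Z$.

\section{The local structure of operators on $V_p^0$.}
Throughout this section $S:V\to V_p$ is an operator and
$\theta:[0,1]\to[0,1]$ is continuous, non-decreasing and onto. For an
interval $I$ we put $\tilde I=\theta^{-1}(I)$. Theorem B is the case
$\theta(t)=t$ of the following result, and the reader may wish to keep
this case in mind.

\begin{theorem}\label{t21}
For every interval $I_0$ and every $\e>0$ there are an interval
$I\subset I_0$ and a scalar $\lambda$ such that
$$
\|P_{\tilde I}(Sf-\lambda\,f\circ\theta)\|\le\e\|f\|
\qquad\text{for all }f\in V(I).
$$
\end{theorem}

We first measure the variation which $S$ creates where there was none.

\begin{notation}
For an interval $I$, let $\kappa(I)$ be the supremum of $v(Sf,\cJ)$ over
all $f\in V(I)$ with $\|f\|\le1$ and all families $\cJ$ in $\tilde I$
such that $f$ is constant on $\theta(J)$ for each $J\in\cJ$.
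\end{notation}

\begin{lemma}\label{l22}
For every interval $I_0$ we have $\inf\{\kappa(I):I\subset I_0\}=0$.
\end{lemma}
\begin{proof}
Suppose that $\kappa(I)>4\gamma>0$ for every $I\subset I_0$.

\smallskip
\noindent\emph{Step 1. For every interval $L\subset I_0$ there are a
bridge $u\in V$ on $L$ with $\|u\|=1$ and a family $\cJ$ in $\tilde L$,
such that $u$ is constant on each $\theta(J)$, $J\in\cJ$, and
$v(Su,\cJ)>\gamma$.}

Let $\rho$ be the ramp of the right half of $L$. Disjoint intervals have
disjoint preimages under $\theta$. So by \eqref{e12} the left half of
$L$ contains an interval $I$ with $\|P_{\tilde I}S\rho\|\le2\gamma$.
Choose $f$ and $\cJ$ which witness $\kappa(I)>4\gamma$. Then
$u_0=f-f(I)\rho$ is a bridge on $L$ which is constant on each
$\theta(J)$. Moreover $\|u_0\|\le2$ and $v(Su_0,\cJ)>2\gamma$. We take
$u=u_0/\|u_0\|$.

\smallskip
\noindent\emph{Step 2. The construction.}
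We define inductively numbers $r_k>0$, closed sets $H_k$, and atomless
probability measures $\mu_k$ on $I_0$ with $\mu_k(H_k)=0$. Let $r_0=1$
and $H_0=\emptyset$, and let $\mu_0$ be normalized Lebesgue measure on
$I_0$.

At stage $k\ge1$ choose an integer $n_k$ with
\begin{equation}\label{e21}
n_kr_{k-1}\ge2^{kp}.
\end{equation}
Divide $I_0$ into $n_k$ consecutive intervals of $\mu_{k-1}$-measure
$1/n_k$. Since $H_{k-1}$ is closed and $\mu_{k-1}$-null, the interior of
the $i$-th of them contains an interval $L_{k,i}$ disjoint from
$H_{k-1}$. Let $u_{k,i}$ and $\cJ_{k,i}$ be given by Step 1 for
$L_{k,i}$, and put
$$
\mu_k=\frac1{n_k}\sum_{i=1}^{n_k}\omega_{u_{k,i}},\qquad
H_k=H_{k-1}\cup\bigcup_{i=1}^{n_k}\bigcup_{J\in\cJ_{k,i}}\theta(J).
$$
The measure $\omega_{u_{k,i}}$ is concentrated on $L_{k,i}$ and vanishes
on $\theta(J)$ for $J\in\cJ_{k,i}$. Hence $\mu_k(H_k)=0$. The measures
$\mu_k$ and $\mu_{k-1}$ give the same mass to each of the $n_k$
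intervals of the division, so
\begin{equation}\label{e22}
|\mu_k(I)-\mu_{k-1}(I)|\le2/n_k\qquad\text{for every interval }I.
\end{equation}
For a choice of signs $\sigma_{k,i}=\pm1$ put
$f_k=n_k^{-1/p}\sum_i\sigma_{k,i}u_{k,i}$. By \eqref{e13} and
\eqref{e14}, for every interval $I$,
\begin{equation}\label{e23}
|f_k(I)|^p\le2^{p-1}\mu_k(I),\qquad |f_k(I)|\le2n_k^{-1/p}.
\end{equation}
The finitely many possible functions $f_k$ belong to $V$. We can thus
choose $0<r_k<r_{k-1}$ such that, for all choices of signs,
\begin{equation}\label{e24}
v(f_k,\cI)\le2^{-k}\quad\text{if all intervals of $\cI$ have length at
most }r_k.
\end{equation}

\smallskip
\noindent\emph{Step 3. For every $N$ and all signs, $F=f_1+\dots+f_N$
satisfies $\|F\|\le6$.}

Let $\cI$ be a family. Split it into
$\cI_k=\{I\in\cI:r_k<|I|\le r_{k-1}\}$ for $k<N$, and
$\cI_N=\{I\in\cI:|I|\le r_{N-1}\}$. At most $1/r_{k-1}$ members of $\cI$
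are longer than $r_{k-1}$. So \eqref{e21}, \eqref{e23} and \eqref{e24}
give
$$
v(f_k,\cI\setminus\cI_k)\le2(n_kr_{k-1})^{-1/p}+2^{-k}\le3\cdot2^{-k}.
$$
For $k<N$ the family $\cI_k$ has at most $1/r_k$ members. Hence, by
\eqref{e22} and \eqref{e21},
$$
\sum_{I\in\cI_k}\bigl(\mu_k(I)-\mu_N(I)\bigr)
\le\sum_{m>k}\frac{2}{n_mr_{m-1}}\le2^{1-k}.
$$
Summing over $k$ and using \eqref{e23} we obtain
$$
\sum_{k=1}^Nv(f_k,\cI_k)^p
\le2^{p-1}\Bigl(\sum_{I\in\cI}\mu_N(I)+2\Bigr)\le3^p.
$$
Therefore
$$
v(F,\cI)\le\Bigl(\sum_{k=1}^Nv(f_k,\cI_k)^p\Bigr)^{1/p}
+\sum_{k=1}^Nv(f_k,\cI\setminus\cI_k)\le6.
$$

\smallskip
\noindent\emph{Step 4. The contradiction.}
Intervals taken from two different families $\cJ_{k,i}$ have disjoint
images under $\theta$. So the union of the $\cJ_{k,i}$ with $k\le N$ is
a family. Choose the signs independently and uniformly at random.
Conditioning on $\sigma_{k,i}$ and using Jensen's inequality, we get
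$\E|SF(J)|^p\ge n_k^{-1}|Su_{k,i}(J)|^p$ for $J\in\cJ_{k,i}$. Thus
$$
(6\|S\|)^p\ge\E\|SF\|^p\ge
\sum_{k=1}^N\frac1{n_k}\sum_{i=1}^{n_k}v(Su_{k,i},\cJ_{k,i})^p
\ge N\gamma^p,
$$
which is false for large $N$.
\end{proof}

\begin{lemma}\label{l23}
Let $\eta>0$ and $\kappa(I_1)\le\eta$. There are an interval
$I_2\subset I_1$ and a scalar $\lambda$ such that
$$
|Sg(J)-\lambda\,(g\circ\theta)(J)|\le5\eta\|g\|
$$
for every $g\in V(I_2)$ and every interval $J\subset\tilde I_2$.
\end{lemma}
\begin{proof}
Approximate the functional $g\mapsto Sg(\tilde I_1)$ within $\eta$ by a
finite sum $\sum c_i\delta_{t_i}$. Let $I_2\subset I_1$ contain none of
the $t_i$, and let $\lambda$ be the sum of the $c_i$ for which $t_i$
lies to the right of $I_2$. Then
\begin{equation}\label{e25}
|Sg(\tilde I_1)-\lambda g(I_2)|\le\eta\|g\|\qquad(g\in V(I_2)).
\end{equation}
Given $g$ and $J$, put $g_1=P_{\theta(J)}g$, with $g_1=0$ if $\theta(J)$
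is a point. The function $g-g_1$ is constant on $\theta(J)$, so
$|S(g-g_1)(J)|\le2\eta\|g\|$. The closure of $\tilde I_1\setminus J$
consists of at most two intervals, and $g_1$ is constant on their images
under $\theta$. So $|Sg_1(J)-Sg_1(\tilde I_1)|\le2\eta\|g\|$. It remains
to apply \eqref{e25} to $g_1$ and to note that
$g_1(I_2)=(g\circ\theta)(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t21}]
Put $\eta=\e/39$. By Lemma \ref{l22} there is $I_1\subset I_0$ with
$\kappa(I_1)\le\eta$. Let $I_2$ and $\lambda$ be given by Lemma
\ref{l23}, and let $I$ be an interval in the interior of $I_2$. Write
$Rg=Sg-\lambda\,g\circ\theta$, and note that $Rg(J)=Sg(J)$ whenever $g$
is constant on $\theta(J)$. Fix $f\in V(I)$ with $\|f\|\le1$.

\begin{claim}
If $J_1,\dots,J_m\subset\tilde I$ have pairwise disjoint images under
$\theta$, then $v(Rf,\{J_i\}_i)\le19\eta$.
\end{claim}

Choose pairwise disjoint intervals $L_i\subset I_2$ with $\theta(J_i)$
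in the interior of $L_i$. Let $\tau_i$ be a continuous non-decreasing
map of $[0,1]$ onto itself which is the identity off $L_i$ and is
constant on $\theta(J_i)$. Then $b_i=f-f\circ\tau_i$ is a bridge on
$L_i$ with $\|b_i\|\le2\|P_{L_i}f\|$. For $G\subset\{1,\dots,m\}$ put
$b_G=\sum_{i\in G}b_i$. The function $f-b_G$ is the composition of $f$
with all the $\tau_i$, $i\in G$. Hence $\|f-b_G\|\le1$ and
$\|b_G\|\le2$. With $f_0=f-\sum_{i=1}^mb_i$ we have
$$
Rf(J_i)=Sf_0(J_i)+Rb_i(J_i)+\sum_{k\ne i}Sb_k(J_i).
$$
We estimate the $\ell_p$-norm in $i$ of each of the three terms.

The first is at most $\eta$, because $f_0$ is constant on each
$\theta(J_i)$. The second is at most
$5\eta(\sum_i\|b_i\|^p)^{1/p}\le10\eta$, by Lemma \ref{l23} and
\eqref{e12}. For the third we use the usual decoupling identity. If $G$
is a uniformly distributed random subset of $\{1,\dots,m\}$, then
$$
\sum_{k\ne i}Sb_k(J_i)=4\,\E\bigl[\mathbf 1_{\{i\notin G\}}\,Sb_G(J_i)\bigr].
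$$
Since $b_G$ vanishes on $\theta(J_i)$ for $i\notin G$, we have
$v(Sb_G,\{J_i\}_{i\notin G})\le2\eta$ for every $G$. So the third term
has norm at most $8\eta$, and the claim is proved.

Now let $\cJ$ be any family in $\tilde I$. The intervals $J$ for which
$\theta(J)$ is a point contribute at most $\kappa(I_1)\le\eta$ to
$v(Rf,\cJ)$. Enumerate the others from left to right. The claim applies
to those with even index and to those with odd index. Hence
$v(Rf,\cJ)\le39\eta=\e$.
\end{proof}

\section{The primarity of $V_p^0$, of its dual and of $V_p^c$.}
For $V$ and $V^*$, Theorem A follows quickly from Theorem \ref{t21}. For
$V_p^c$ we must also deal with operators which vanish on $V$. We do this
by averaging over homeomorphisms, in the spirit of R.T. Powers' argument
for free groups \cite{Po}. Let $\D$ be the set of dyadic rationals in
$[0,1]$.

\begin{lemma}\label{l31}
Let $\psi\in(V_p^c)^*$ vanish on $V$. For every $f\in V_p^c$ there is an
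atomless signed measure $m_{\psi,f}$ with $m_{\psi,f}(I)=\psi(P_If)$ for
all intervals $I$. For pairwise disjoint Borel sets $E_1,\dots,E_n$ and
$f_1,\dots,f_n\in V_p^c$,
\begin{equation}\label{e31}
\Bigl|\sum_im_{\psi,f_i}(E_i)\Bigr|\le
4\|\psi\|\Bigl(\sum_i\omega_{f_i}(E_i)\Bigr)^{1/p}.
\end{equation}
Moreover all the measures $m_{\psi,f}$, $f\in V_p^c$, are concentrated
on one $\sigma$-compact subset of $[0,1]\setminus\D$.
\end{lemma}
\begin{proof}
Let $\{I_i\}_i$ be a family. The function
$b_i=P_{I_i}f_i-f_i(I_i)\rho_{I_i}$ is a bridge on $I_i$ with
$\|b_i\|\le2\,\omega_{f_i}(I_i)^{1/p}$, and $\psi(b_i)=\psi(P_{I_i}f_i)$.
By \eqref{e14},
$$
\Bigl|\sum_i\psi(P_{I_i}f_i)\Bigr|\le
4\|\psi\|\Bigl(\sum_i\omega_{f_i}(I_i)\Bigr)^{1/p}.
$$
Taking $f_i=\pm f$, we see that $t\mapsto\psi(P_{[0,t]}f)$ is continuous
and of bounded variation. This defines $m_{\psi,f}$. We obtain
\eqref{e31} by approximating the $E_i$ with disjoint finite unions of
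intervals.

Take a maximal collection of pairwise disjoint compact sets
$E_\alpha\subset[0,1]\setminus\D$ such that
$m_{\psi,f_\alpha}(E_\alpha)>0$ for some $f_\alpha$ in the unit ball. If
$n$ of these numbers exceed $c>0$, then \eqref{e31} gives
$nc\le4\|\psi\|n^{1/p}$. So the collection is countable. By maximality
and inner regularity, every $m_{\psi,f}$ is concentrated on its union.
\end{proof}

\begin{lemma}\label{l32}
Let $M,E$ be $\sigma$-compact subsets of $[0,1]\setminus\D$, and let $L$
be an interval with endpoints in $\D$. There is an increasing
homeomorphism $h:[0,1]\to L$ with $h(\D)=\D\cap L$ and
$h(M)\cap E=\emptyset$.
\end{lemma}
\begin{proof}
The increasing bijections $\D\to\D\cap L$ form a Polish space, in which
a basic open set is given by prescribing finitely many values. Each of
them extends to a homeomorphism $h:[0,1]\to L$. By Baire's theorem it
suffices to show that, for compact $M'\subset M$ and $E'\subset E$, the
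condition $h(M')\cap E'=\emptyset$ defines a dense open set.

If the condition holds, then $M'$ is covered by finitely many intervals
with endpoints in $\D$ whose images miss $E'$. So the set is open. For
density, suppose that $h$ is prescribed on a finite set containing $0$
and $1$, and let $a<b$ be consecutive points of this set. There are
$a',b'\in\D$ with $a<a'<b'<b$ and $M'\cap[a,b]\subset[a',b']$. As $E'$
is nowhere dense, we can send $a'$ and $b'$ into one component of
$(h(a),h(b))\setminus E'$. We do this for every pair $a<b$ and extend
$h$ to all of $\D$.
\end{proof}

\begin{proposition}\label{p33}
Let $R$ be an operator on $V_p^c$ with $\|R|_V\|\le1/16$. There are
operators $A,B$ on $V_p^c$ with $BA=\Id$ and $\|BRA\|<1/2$.
\end{proposition}
\begin{proof}
Let $\Gamma\subset(V_p^c)^*$ be the linear span of the $\delta_q$,
$q\in\D$. Its unit ball norms $V_p^c$. For $x^*\in\Gamma$ write
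$x^*R=\varphi+\psi$. Here $\varphi\in V^*$ is the restriction of $x^*R$
to $V$, regarded as a functional on $V_p=V^{**}$, and $\psi$ vanishes on
$V$. We have $\|\varphi\|\le\|x^*\|/16$ and
$\|\psi\|\le2\|R\|\|x^*\|$. Since $\psi$ depends linearly on $x^*$ and
$\D$ is countable, Lemma \ref{l31} gives one $\sigma$-compact set
$E\subset[0,1]\setminus\D$ on which $m_{\psi,f}$ is concentrated for all
these $\psi$ and all $f$.

Let $N$ be a power of $2$ with $8\|R\|N^{-1/p}<1/4$. For $k\le N$, let
$L_k$ be the left half of $[\frac{k-1}N,\frac kN]$ and let $\rho_k$ be
the ramp of the right half. By Lemma \ref{l32} we can choose
successively increasing homeomorphisms $h_k:[0,1]\to L_k$ with
$h_k(\D)=\D\cap L_k$, such that the sets $h_k^{-1}(E)$ are pairwise
disjoint. For $f\in V_p^c$ define $A_kf\in P_{L_k}V_p^c$ by
$(A_kf)\circ h_k=f$, and put
$$
Af=N^{-1/p}\sum_{k=1}^N\bigl(A_kf-f(1)\rho_k\bigr),\qquad
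Bg=N^{-1/p'}\sum_{k=1}^N(P_{L_k}g)\circ h_k.
$$
Then $BA=\Id$. Also $\|A\|\le4$ by \eqref{e14}, and $\|B\|\le1$ by
\eqref{e12}.

Let $\|f\|\le1$, and let $y^*$ belong to the unit ball of $\Gamma$. Then
so does $x^*=y^*B$. Write $x^*R=\varphi+\psi$ as above. We have
$|\varphi(Af)|\le1/4$. The measure $m_{\psi,A_kf}$ has total mass
$\psi(A_kf)$ and is concentrated on $E\cap L_k$. So \eqref{e31} gives
$$
|\psi(Af)|=N^{-1/p}\Bigl|\sum_km_{\psi,A_kf}(E\cap L_k)\Bigr|
\le4\|\psi\|N^{-1/p}\Bigl(\sum_k\omega_f(h_k^{-1}(E))\Bigr)^{1/p}.
$$
The last sum is at most $1$. Hence
$\|BRA\|\le1/4+8\|R\|N^{-1/p}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $T$ be an operator on $Z$. Put $S=T|_V$ if $Z=V$ or $Z=V_p^c$, and
$S=T^*|_V$ if $Z=V^*$. Theorem \ref{t21}, with $\theta(t)=t$, gives $I$
and $\lambda$ such that
\begin{equation}\label{e32}
\|P_I(S-\lambda\,\Id)P_If\|\le\|f\|/16\qquad(f\in V).
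\end{equation}
Replacing $T$ by $\Id-T$ if necessary, we may assume that
$|\lambda|\ge1/2$. We show that the identity then factors through $T$.

If $Z=V$, then by \eqref{e32} the operator $P_IT$ is invertible on
$V(I)$, which is isometric to $V$. If $Z=V^*$, then
$$
\langle f,P_I^*(T-\lambda\,\Id)P_I^*\varphi\rangle
=\langle P_I(S-\lambda\,\Id)P_If,\varphi\rangle
\qquad(f\in V,\ \varphi\in V^*).
$$
So $P_I^*T$ is invertible on $P_I^*V^*$, which is isometric to $V^*$. If
$Z=V_p^c$, we identify $P_IV_p^c$ with $V_p^c$ by an affine change of
variable. The restriction of $P_IT$ to this space becomes
$\lambda\,\Id+R$ with $\|R|_V\|\le1/16$. With $A,B$ from Proposition
\ref{p33}, the operator $B(\lambda\,\Id+R)A=\lambda\,\Id+BRA$ is
invertible. This proves the first assertion.

Applying it to a projection and using Lemma \ref{l11}, we see that $Z$
is primary. The last assertion follows by the argument of \cite{DJ}. Let
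$\mathcal M$ be the set of operators through which the identity does not
factor. If $B(T_1+T_2)A=\Id$, then the identity factors through $BT_1A$
or through $\Id-BT_1A=BT_2A$. So $\mathcal M$ is closed under addition.
It is therefore an ideal, and it contains every proper ideal.
\end{proof}

\begin{remark}
The second dual $V_p$ is not primary. It is the direct sum of a
non-separable $\ell_p$ space, spanned by the functions $\chi_{\{t\}}$,
$0<t<1$, and of the space of functions which are right continuous on
$(0,1)$. The first summand is reflexive. The second embeds into
$\ell_\infty$, so all its reflexive subspaces are separable.
\end{remark}

\section{The complemented subspaces of $V_p^0$.}
To prove Theorem C we show that the discontinuities produced by an
operator come from a monotone change of variable, to which Theorem
\ref{t21} can be applied.

We call $x\in(0,1)$ an \emph{atom} of $\varphi\in V^*$ if
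$\langle\chi_{\{x\}},\varphi\rangle\ne0$. Since
$\|\sum_xc_x\chi_{\{x\}}\|\le2\|c\|_p$, every functional has only
countably many atoms. Note also that if $g\in V_p$ vanishes on a dense
set, then $\sum_{0<x<1}|g(x)|^p\le\|g\|^p$.

\begin{lemma}\label{l41}
Let $\varphi\in V^*$.
\begin{enumerate}
\item If a dense set $\Sigma\subset[0,1]$ contains $1$ and all atoms of
$\varphi$, then $\varphi\in[\delta_t:t\in\Sigma]$.
\item If $x$ is an atom of $\varphi$, there are an interval $L$ with
rational endpoints and with $x$ in its interior, and rationals
$\alpha,\beta,\eta$ with $|\alpha|>5\eta>0$, such that
\begin{equation}\label{e41}
|\varphi(f)-\alpha f(x)-\beta f(1)|\le\eta\|f\|\qquad(f\in V(L)).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g\in V_p$ vanishes on $\Sigma$, then
$g=\sum_{x\notin\Sigma}g(x)\chi_{\{x\}}$ in norm, so
$\langle g,\varphi\rangle=0$. Now apply the Hahn--Banach theorem.

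(2) Take a rational $\eta$ with
$0<7\eta<|\langle\chi_{\{x\}},\varphi\rangle|$. Approximate $\varphi$
within $\eta$ by $\sum c_i\delta_{t_i}$, with distinct $t_i$ and
rational $c_i$, and choose $L$ containing no $t_i$ other than $x$. Let
$\alpha$ be the coefficient of $\delta_x$, and $\beta$ the sum of the
coefficients at points to the right of $L$. Then \eqref{e41} holds, and
$|\alpha-\langle\chi_{\{x\}},\varphi\rangle|\le2\eta$.
\end{proof}

If $c$ is in the interior of $L$, then $\chi_{(c,1]}$ is a pointwise
limit of ramps in $V(L)$. So \eqref{e41} implies
\begin{equation}\label{e42}
|\langle\chi_{(c,1]},\varphi\rangle-\alpha\chi_{(c,1]}(x)-\beta|\le\eta.
\end{equation}

\begin{notation}
For an operator $T$ on $V$ we put $\varphi_y=T^*\delta_y$, so that
$T^{**}g(y)=\langle g,\varphi_y\rangle$. We denote by $\Sigma_T$ the
countable set consisting of the rationals $q\in[0,1]$ and of all atoms
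of the corresponding functionals $\varphi_q$.
\end{notation}

\begin{lemma}\label{l42}
Let $T$ be an operator on $V$.
\begin{enumerate}
\item If $y\notin D(T)$, then $\varphi_y\in[\varphi_q:q\in\Q\cap[0,1]]$.
\item A separable subspace of $V^*$ contains $\varphi_y$ for only
countably many $y\in D(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $\varphi_q\to\varphi_y$ weakly as $q\to y$.

(2) Functions in $V_p$ have one-sided limits. So for each $y\in D(T)$
there is $n$ such that $\|\varphi_y-\varphi_{y'}\|>1/n$, either for all
$y'\in(y,y+1/n)$ or for all $y'\in(y-1/n,y)$. Fix $n$, one of these two
alternatives, and an interval of length less than $1/n$. The
corresponding points $y$ in this interval give a $1/n$-separated set of
functionals, and $D(T)$ is a countable union of such sets of points.
\end{proof}

\begin{lemma}\label{l43}
Let $T$ be an operator on $V$ and $E\subset[0,1]$. For each $y\in E$ let
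$x(y)\notin\Sigma_T$ be an atom of $\varphi_y$. If $E$ is uncountable,
there are a Cantor set $K$, an interval $L$, numbers
$\alpha,\beta,\eta$ with $|\alpha|>5\eta>0$, and a continuous strictly
monotone map $\xi:K\to L$ such that
\begin{equation}\label{e43}
|Tf(y)-\alpha f(\xi(y))-\beta f(1)|\le\eta\|f\|
\qquad(y\in K,\ f\in V(L)).
\end{equation}
If $E$ is non-meagre, the same holds with an interval $K$, and with
$\xi=x$ on a dense subset of $K$.
\end{lemma}
\begin{proof}
For $z\in(0,1)\setminus\Sigma_T$ the function $T^{**}\chi_{\{z\}}$
vanishes at the rationals, and so it has countable support. Thus the map
$x$ is countable-to-one.

Apply Lemma \ref{l41}(2) to each pair $\varphi_y,x(y)$. There are only
countably many choices of $L,\alpha,\beta,\eta$. So one choice works for
all $y$ in a set $E'\subset E$ which is uncountable, respectively
non-meagre. Consider the set of all $(y,z)\in[0,1]\times L$ such that
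$$
|Tf(y)-\alpha f(z)-\beta f(1)|\le\eta\|f\|\qquad\text{for all }f\in V(L).
$$
This set is compact. If it contained $(y,z)$ and $(y,z')$ with $z<z'$,
then $f=\rho_{[z,z']}$ would give $|\alpha|\le2\eta$. It is therefore
the graph of a continuous function $\xi$, which is defined on a closed
set and agrees with $x$ on $E'$.

In the first case let $F$ be the set of condensation points of $E'$. In
the second let $F$ be an interval such that $E'$ is non-meagre in each
of its subintervals. A \emph{portion} is a non-empty intersection of $F$
with an open interval. Every portion contains uncountably many points of
$E'$, so $\xi$ is not constant on any portion.

We claim that $\xi$ is monotone on some portion. If not, every portion
contains points $y_1<y_2<y_3$ such that $\xi(y_2)$ is strictly larger,
or strictly smaller, than both $\xi(y_1)$ and $\xi(y_3)$. Moving $y_3$
slightly we may assume that $\xi(y_1)\ne\xi(y_3)$. Then one of $y_1,y_3$
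has its value strictly between the values at the other two points, which
we call $a<b$. Near this point there is a smaller portion which lies on
one side of $[a,b]$, and on which all values of $\xi$ are strictly
between $\xi(a)$ and $\xi(b)$. Repeating this $m$ times, we obtain
pairwise disjoint intervals $[a_k,b_k]$, $k\le m$, and a number $c$
which is strictly between $\xi(a_k)$ and $\xi(b_k)$ for every $k$. By
\eqref{e42}, the function $g=T^{**}\chi_{(c,1]}$ satisfies
$|g([a_k,b_k])|\ge|\alpha|-2\eta>3\eta$. Hence $m(3\eta)^p\le\|T\|^p$,
which is false for large $m$.

On a portion where $\xi$ is monotone, it can take equal values only at
the two endpoints of a gap of $F$. We choose $K$ in this portion,
avoiding the countably many endpoints of gaps.
\end{proof}

\begin{lemma}\label{l44}
Let $K$ be an interval or a Cantor set. Suppose that \eqref{e43} holds
with $|\alpha|>5\eta>0$ and a continuous strictly monotone
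$\xi:K\to L$. Then the identity of $V(K)$ factors through $T$.
\end{lemma}
\begin{proof}
Let $\theta$ be the distribution function of an atomless probability
measure with support $K$. There is a continuous monotone map $\zeta$ of
$[0,1]$ onto itself which is locally constant off $\xi(K)$ and satisfies
$\zeta\circ\xi=\theta$ on $K$. The formula
$Af=f\circ\zeta-f(\zeta(0))$ defines an isometry of $V$ into $V(L)$. Put
$S=TA$. By \eqref{e43}, for every interval $J$ with endpoints in $K$,
\begin{equation}\label{e44}
|Sf(J)-\alpha\,(f\circ\theta)(J)|\le2\eta\|f\|\qquad(f\in V).
\end{equation}
Theorem \ref{t21} gives an interval $I\subset[1/3,2/3]$ and a scalar
$\lambda$ with
\begin{equation}\label{e45}
\|P_{\tilde I}(Sf-\lambda\,f\circ\theta)\|\le\eta\|f\|\qquad(f\in V(I)).
\end{equation}
The endpoints of $\tilde I$ belong to $K$. Taking $f=\rho_I$ and
$J=\tilde I$ in \eqref{e44} and \eqref{e45}, we get
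$|\lambda-\alpha|\le3\eta$. So $|\lambda|>2\eta$.

If $K$ is an interval, put $K'=I$. Otherwise let $K'\subset I$ be a
Cantor set which avoids the countably many points having more than one
preimage under $\theta$. In both cases $\theta$ is an increasing
homeomorphism of $\theta^{-1}(K')$ onto $K'$. For $g\in V$, let $Bg$ be
the element of $V(K')$ which agrees with $g\circ\theta^{-1}$ on $K'$ up
to an additive constant. By \eqref{e11}, $\|Bg\|\le\|P_{\tilde I}g\|$.
Also $B(f\circ\theta)=f$ for $f\in V(K')$. Hence \eqref{e45} gives
$\|BSf-\lambda f\|\le\eta\|f\|$ on $V(K')$. Thus $BTA$ is invertible on
$V(K')$, which is isometric to $V(K)$.
\end{proof}

\begin{lemma}\label{l45}
Let $S,T$ be operators on $V$. If $D(S)$ is meagre, then so is $D(TS)$.
\end{lemma}
\begin{proof}
Let $H$ be closed and nowhere dense. The set of all $y$ such that
$T^*\delta_y$ has an atom in $H\setminus\Sigma_T$ is meagre. Otherwise
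Lemma \ref{l43} would give a continuous strictly monotone map of an
interval into $H$.

It follows that, for all $y$ outside a meagre set, the atoms of
$T^*\delta_y$ lie in $\Sigma=\Sigma_T\cup([0,1]\setminus D(S))$. For
such $y$, Lemmas \ref{l41}(1) and \ref{l42}(1) give
$$
(TS)^*\delta_y\in[S^*\delta_t:t\in\Sigma]=[S^*\delta_t:t\in\Sigma_T].
$$
This space is separable. By Lemma \ref{l42}(2), only countably many of
these $y$ belong to $D(TS)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas \ref{l41}(1) and \ref{l42}(2), for all but countably many
$y\in D(T)$ the functional $\varphi_y$ has an atom outside $\Sigma_T$.
Lemmas \ref{l43} and \ref{l44} now show that the identity of $V(\Delta)$
factors through $T$ if $D(T)$ is uncountable, and that the identity of
$V$ factors through $T$ if $D(T)$ is non-meagre.

The functionals $\delta_t$, $t\in\Delta$, are $1$-separated on
$V(\Delta)$, as one sees by testing them on ramps. So $V(\Delta)^*$ is
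non-separable, and if the identity of $V(\Delta)$ factors through $T$,
then $T^*$ has non-separable range. In that case $D(T)$ is uncountable,
by Lemma \ref{l42}(1). This proves (1).

Finally, if $BTA=\Id_V$, then $[0,1]=D(BTA)\subset D(BT)$. By Lemma
\ref{l45}, $D(T)$ is non-meagre.
\end{proof}

\begin{proof}[Proof of Theorem D(1)--(3)]
Let $P$ be a projection of $V$ onto $Y$, so that $D(Y)=D(P)$. If this
set is non-meagre, then $Y\cong V$ by Theorem C(2) and Lemma \ref{l11}.
Conversely, suppose that there is an operator $U$ from $Y$ onto $V$.
Then $T=UP$ satisfies $T=TP$, and $D(T)=[0,1]$ because $T^{**}$ is onto.
By Lemma \ref{l45}, $D(P)$ is non-meagre. This proves (1). It also
proves (2), since the functions in $V(\Delta)^{**}$ are affine on the
gaps of $\Delta$ and so $D(V(\Delta))\subset\Delta$.

The first assertion of (3) is Theorem C(1) for the operator $P$. By
Lemma \ref{l11} it follows that every complemented subspace of
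$V(\Delta)$ with non-separable dual is isomorphic to $V(\Delta)$. Hence
$V(\Delta)$ is primary.
\end{proof}

\begin{corollary}
Let $K\subset[0,1]$ be compact and uncountable. Then $V(K)\cong V$ if
$K$ has an interior point, and $V(K)\cong V(\Delta)$ otherwise. These
two spaces are not isomorphic.
\end{corollary}
\begin{proof}
If $K\subset K'$, then $V(K)$ is a complemented subspace of $V(K')$. In
the first case $K$ contains an interval. In the second it contains a
Cantor set and is contained in another one. Apply Lemma \ref{l11} and
Theorem D(2).
\end{proof}

\section{Two non-embedding results.}
Both proofs in this section read the same numbers in two ways, once in
the domain of an operator and once in its range.

The space for Theorem D(4) is a variant of the spaces generated by trees
of trapezoids in \cite{Bu} and \cite{AAK1}. Define intervals
$I_s=[a_s,b_s]$, indexed by the finite sequences of zeros and ones, as
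follows: $I_\emptyset=[0,1]$, and $I_{s0}$, $I_{s1}$ are the second and
the fourth fifth of $I_s$. Let $C=\bigcap_n\bigcup_{|s|=n}I_s$, and let
$K$ be the compact set obtained by adding all $a_s$, $b_s$ to $C$. Put
$$
W=\{f\in V(K):f(a_s)=f(b_s)\text{ for every }s\}.
$$

\begin{proposition}\label{p51}
The dual of $W$ is non-separable, and $V$ does not embed isomorphically
into $W$.
\end{proposition}
\begin{proof}
For $s\ne\emptyset$, the function in $V(K)$ which equals $1$ on
$K\cap I_s$ and $0$ on $K\setminus I_s$ belongs to $W$ and has norm
$2^{1/p}$. So the $\delta_y$, $y\in C$, are uniformly separated in
$W^*$.

Every $g\in W^{**}\subset V_p$ is affine on the gaps of $K$ and
satisfies $g(a_s)=g(b_s)$. A point $y\in C$ lies in the interior of
arbitrarily short intervals $I_s$. Hence $g(y-)=g(y+)$ for all $y\in C$.

Suppose that $T:V\to W$ is an isomorphic embedding. For $t\in(0,1)$ the
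function $T^{**}\chi_{\{t\}}$ is non-zero at some point $y(t)\in K$.
This means that $t$ is an atom of $\varphi_{y(t)}$, so the map
$t\mapsto y(t)$ is countable-to-one. We restrict it to an uncountable
set on which it is injective and takes values in $C$.

For $t$ in this set, choose $L,\alpha,\beta,\eta$ by Lemma \ref{l41}(2)
for $\varphi_{y(t)}$ and its atom $t$. Put $g_t=T^{**}\chi_{(t,1]}$.
Choose a rational $\gamma$, and an open interval $U\ni y(t)$ with
rational endpoints, such that $|g_t-\gamma|\le\eta$ on
$U\setminus\{y(t)\}$. There are two points $s<t$ for which all these
data coincide. By \eqref{e42},
$$
|g_s(y(t))-\alpha-\beta|\le\eta,\qquad|g_t(y(s))-\beta|\le\eta.
$$
Both $g_s(y(t))$ and $g_t(y(s))$ are within $\eta$ of $\gamma$. Hence
$|\alpha|\le4\eta$, a contradiction.
\end{proof}

We turn to Theorem E. A corresponding result for spaces of continuous
functions on products of separable compact lines is due to A. Michalak
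\cite{Mi}; see also \cite{MP}. Our proof counts sign patterns, as is
usual in Vapnik--Chervonenkis theory.

For a box $Q$, let $Q^*$ be the functional of integration over $Q$. We
use the fact that the $Q^*$, $Q\subset\Omega$, span a dense subspace of
$JF_X(\Omega)^*$ \cite[proof of Theorem 3.6]{AMP}. The sign of a vector
is taken coordinatewise.

\begin{lemma}\label{l52}
Let $G\in JF_Y(\Omega')^{**}$ and $c\in\Omega'$. Let $\Omega_c$ be the
set of all $w\in\R^d$ such that $Q_w=\prod_j(c_j,w_j)$ is a non-empty
subset of $\Omega'$. For $x\in\Omega_c$ and $\eta>0$ there are a
neighbourhood $U$ of $x$ and a function $g:\{-1,0,1\}^d\to\Q$ such that
$$
|\langle G,Q_w^*\rangle-g(\sgn(w-x))|<\eta\qquad(w\in U\cap\Omega_c).
$$
\end{lemma}
\begin{proof}
For pairwise disjoint boxes $Q_1,\dots,Q_m\subset\Omega'$ we have
$$
\Bigl\|\sum_{i\le m}\pm Q_i^*\Bigr\|
\le\Bigl\|\sum_{i\le m}e_i^*\Bigr\|_{Y^*}
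=m\Big/\Bigl\|\sum_{i\le m}e_i\Bigr\|_Y=o(m).
$$
So $\langle G,Q_i^*\rangle\to0$ along every disjoint sequence of boxes.
Consequently there is $r>0$ such that $|\langle G,Q^*\rangle|<\eta/2d$
whenever, for some $j$, the closure of the $j$-th side of $Q$ lies in
$(x_j-r,x_j)$ or in $(x_j,x_j+r)$. Indeed, otherwise we could select
infinitely many boxes violating this estimate whose $j$-th sides, for
one fixed $j$, are disjoint.

Let $w,w'\in\Omega_c$ be at distance less than $r$ from $x$, with
$\sgn(w-x)=\sgn(w'-x)$. Decompose $Q_w\setminus Q_{w'}$ and
$Q_{w'}\setminus Q_w$ one coordinate at a time. This writes
$Q_w^*-Q_{w'}^*$ as a signed sum of box functionals, one for each $j$
with $w_j\ne w_j'$. The corresponding box lies in $Q_w$ or in $Q_{w'}$,
and its $j$-th side has endpoints $w_j,w_j'$. Hence
$|\langle G,Q_w^*-Q_{w'}^*\rangle|<\eta/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem E]
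Since $JF_X(\Omega)$ contains $Z=JF_X((0,1)^n)$ \cite[Section 1]{AMP},
it is enough to exclude an isomorphic embedding $T:Z\to JF_Y(\Omega')$.

A linear combination $\varphi$ of box functionals on $Z$ is given by a
step function, which is bounded by $\|\varphi\|$ almost everywhere. For
$t\in(0,1)^n$ and $\epsilon\in\{-1,1\}^n$, let $z_t^\epsilon(\varphi)$
be the value of this step function near $t$ in the open orthant
$\{s:\sgn(s-t)=\epsilon\}$. By density this defines
$z_t^\epsilon\in Z^{**}$, of norm at most $1$. Put
$z_t=z_t^{(1,\dots,1)}$. For every $\varphi\in Z^*$,
\begin{equation}\label{e51}
z_s(\varphi)\to z_t^\epsilon(\varphi)\quad\text{as $s\to t$ with }
\sgn(s-t)=\epsilon,
\end{equation}
since this is clear for step functions. The element
$u_t=\sum_\epsilon\epsilon_1\cdots\epsilon_n\,z_t^\epsilon$ is non-zero,
because it does not vanish on the box $\prod_i(t_i,1)$.

Thus for every $t$ there is a box $Q\subset\Omega'$ with
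$\langle T^{**}u_t,Q^*\rangle\ne0$. Splitting $Q$ at a rational point
$c$, we may assume that $c$ is a vertex of $Q$. For a non-meagre set of
$t$, the point $c$ and the orthant at $c$ containing $Q$ are the same.
After reflecting some axes of $\R^d$ we have $Q=Q_{x(t)}$ with
$x(t)\in\Omega_c$. Put $\varphi_t=T^*Q_{x(t)}^*$, so that
$u_t(\varphi_t)\ne0$.

For each such $t$ choose a rational $\eta>0$ with
$|u_t(\varphi_t)|>2^{n+2}\eta$, and a function $h:\{-1,1\}^n\to\Q$ with
$|h(\epsilon)-z_t^\epsilon(\varphi_t)|<\eta/2$. Then
\begin{equation}\label{e52}
\Bigl|\sum_\epsilon\epsilon_1\cdots\epsilon_n\,h(\epsilon)\Bigr|>2^{n+1}\eta.
\end{equation}
By \eqref{e51} there is a rational open box $O\ni t$ such that
$|z_s(\varphi_t)-h(\sgn(s-t))|<\eta$ whenever $s\in O$ has no coordinate
in common with $t$. Choose also $g$ and a rational open box $U\ni x(t)$
by Lemma \ref{l52}, for $G=T^{**}z_t$.

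There are countably many choices of $\eta,h,O,g,U$. By Baire's theorem,
one of them works for all $t$ in a set $E$ which is dense in some box
$O_1\subset O$. We have
$z_s(\varphi_t)=\langle T^{**}z_s,Q_{x(t)}^*\rangle$. Therefore
\begin{equation}\label{e53}
|h(\sgn(s-t))-g(\sgn(x(t)-x(s)))|<2\eta
\end{equation}
for all $s,t\in E$ which have no coordinate in common.

By \eqref{e52}, for each $i\le n$ there are signs $\epsilon^i_j$,
$j\ne i$, such that $h$ changes by more than $4\eta$ when its $i$-th
argument is changed and the others are fixed at these signs. Let $O_0$
be the product of the middle thirds of the sides of $O_1$, and fix an
integer $m$. For each $i$ choose $m$ points $t\in E\cap O_1$ as follows.
Their $i$-th coordinates are distinct and lie in the $i$-th side of
$O_0$. For $j\ne i$ their $j$-th coordinates lie in the outer third for
which $\sgn(s_j-t_j)=\epsilon^i_j$ for all $s\in O_0$. We call these
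$nm$ points the test points.

The corresponding hyperplanes $\{s:s_i=t_i\}$ cut $O_0$ into $(m+1)^n$
open cells. Choose a point of $E$ in each cell. Any two chosen points
$s,s'$ are separated by the hyperplane of some test point $t$, and then
$$
|h(\sgn(s-t))-h(\sgn(s'-t))|>4\eta.
$$
By \eqref{e53}, $\sgn(x(t)-x(s))\ne\sgn(x(t)-x(s'))$. On the other hand,
as $x$ ranges over $\R^d$, the list of the vectors $\sgn(x(t)-x)$,
indexed by the test points, takes at most $(2nm+1)^d$ values. Hence
$(m+1)^n\le(2nm+1)^d$ for every $m$, which is impossible for $n>d$.
\end{proof}

Together with \cite[Theorem 4.1]{AMP}, this shows that $JF_X((0,1)^n)$
embeds into $JF_X(\Omega')$, $\Omega'\subset\R^d$, if and only if
$n\le d$.

\section{Remarks and Problems.}
\begin{problem}
Is every complemented subspace of $V_p^0$ with non-separable dual
isomorphic to $V_p^0$ or to $V_p^0(\Delta)$?
\end{problem}
\begin{remark}
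By Theorem D and Lemma \ref{l11}, it would be enough to show that a
complemented subspace $Y$ with $D(Y)$ meagre is isomorphic to a
complemented subspace of $V_p^0(\Delta)$.
\end{remark}

\begin{problem}
Is $JF_{\ell_p}((0,1)^d)$ primary for $d>1$?
\end{problem}
\begin{remark}
Lemma \ref{l22} uses the dominating measure $\omega_f$, whose
construction depends on the order of the line. We also leave open
Problem 2 of \cite{AMP}, which asks whether $JF_X(\Omega)$ depends on
$\Omega$ when the dimension is fixed.
\end{remark}

\begin{problem}
For which $X$ does Theorem B hold in $JF_X=JF_X((0,1))$?
\end{problem}
The proof of Lemma \ref{l22} constructs a sequence which behaves like
the basis of $c_0$. The next proposition shows that such sequences need
not exist in $JF_X$, and so answers Problem 4 of \cite{AMP}. Its proof
gives the analogue, for $p>1$, of a known property of functions of
bounded harmonic variation \cite{PW}.

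\begin{proposition}
Let $X$ be the Lorentz space $d(w,p)$ with $w=(1/n)_n$ and $1<p<\infty$.
Then $c_0$ does not embed into $JF_X$.
\end{proposition}
\begin{proof}
Suppose that it does. By \cite[Corollary 6.4]{AMP} there is a continuous
function $f$ of bounded $X$-variation whose $X$-variation does not tend
to zero with the mesh. This means that the sums $\sum_i|f(J_i)|^p/i$,
over all enumerated families, are bounded by some constant $C$, and that
they exceed some $2\e>0$ for families of arbitrarily small mesh. By the
continuity of $f$, any fixed number of initial terms becomes negligible
as the mesh tends to zero.

Fix an integer $M$ and put $N=4M$. Divide the integers $i\ge N$ into the
blocks $\{Nb,\dots,Nb+N-1\}$, $b\ge1$. We can choose finite sets
$G_1<\dots<G_M$ of such integers, no two of which meet the same block,
and families $\{J_i:i\in G_k\}$ with
$$
\sum_{i\in G_k}|f(J_i)|^p/i>\e,
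$$
such that each interval of a later family is shorter than all intervals
of the earlier ones.

Select one index from each block, independently and uniformly at random.
Keep $J_i$ if $i$ is selected and $J_i$ overlaps no selected interval
from an earlier family. Since $J_i$ overlaps at most two intervals from
each earlier family, it is kept with probability at least
$\frac1N(1-\frac{2M}N)=\frac1{2N}$. The kept intervals form a family and
come from different blocks. We may therefore give the one from block $b$
the weight $1/b\ge N/i$. Taking expectations we obtain $C\ge M\e/2$,
which is false for large $M$.
\end{proof}

\begin{thebibliography}{AAK2}
\bibitem[AK]{AK} A. Acuaviva and T. Kania, \emph{Primariness and the
primary factorisation property}, arXiv:2605.21711.
\bibitem[An]{An} A.D. Andrew, \emph{The Banach space $JT$ is primary},
Pacific J. Math. 108 (1983), 9--17.
\bibitem[Ap]{Ap} D. Apatsidis, \emph{Operators on the stopping time
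space}, arXiv:1503.07756.
\bibitem[AAK1]{AAK1} D. Apatsidis, S.A. Argyros and V. Kanellopoulos,
\emph{On the subspaces of $JF$ and $JT$ with non-separable dual},
J. Funct. Anal. 254 (2008), 632--674.
\bibitem[AAK2]{AAK2} D. Apatsidis, S.A. Argyros and V. Kanellopoulos,
\emph{Hausdorff measures and functions of bounded quadratic variation},
Trans. Amer. Math. Soc. 363 (2011), 4225--4262; arXiv:0903.2809.
\bibitem[AMP]{AMP} S.A. Argyros, A. Manoussakis and M. Petrakis,
\emph{Function spaces not containing $\ell_1$}, Israel J. Math. 135
(2003), 29--81; arXiv:1210.2379.
\bibitem[Bu]{Bu} S. Buechler, \emph{James function spaces}, Ph.D.
Thesis, University of Texas at Austin.
\bibitem[Ca]{Ca} P.G. Casazza, \emph{James' quasi-reflexive space is
primary}, Israel J. Math. 26 (1977), 294--305.
\bibitem[DJ]{DJ} D. Dosev and W.B. Johnson, \emph{Commutators on
$\ell_\infty$}, Bull. London Math. Soc. 42 (2010), 155--169.
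\bibitem[ES]{ES} P. Enflo and T.W. Starbird, \emph{Subspaces of $L^1$
containing $L^1$}, Studia Math. 65 (1979), 203--225.
\bibitem[FV]{FV} P.K. Friz and N.B. Victoir, \emph{Multidimensional
stochastic processes as rough paths}, Cambridge University Press, 2010.
\bibitem[J]{J} R.C. James, \emph{A separable somewhat reflexive Banach
space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974),
738--743.
\bibitem[Ka]{Ka} N.J. Kalton, \emph{The endomorphisms of $L_p$
$(0\le p\le1)$}, Indiana Univ. Math. J. 27 (1978), 353--381.
\bibitem[Ki]{Ki} S.V. Kisliakov, \emph{A remark on the space of
functions of bounded $p$-variation}, Math. Nachr. 119 (1984), 137--140.
\bibitem[LS]{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of
separable spaces which do not contain $\ell_1$ and whose duals are
non-separable}, Studia Math. 54 (1975), 81--105.
\bibitem[MP]{MP} G. Mart\'{\i}nez-Cervantes and G. Plebanek, \emph{The
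Marde\v{s}i\'c conjecture and free products of Boolean algebras}, Proc.
Amer. Math. Soc. 147 (2019), 1763--1772.
\bibitem[Mi]{Mi} A. Michalak, \emph{On Banach spaces of continuous
functions on finite products of separable compact lines}, Studia Math.
251 (2020), 247--275.
\bibitem[Po]{Po} R.T. Powers, \emph{Simplicity of the $C^*$-algebra
associated with the free group on two generators}, Duke Math. J. 42
(1975), 151--156.
\bibitem[PW]{PW} F. Prus-Wi\'sniowski, \emph{Separability of the space
of continuous functions that are continuous in $\Lambda$-variation},
J. Math. Anal. Appl. 344 (2008), 274--291.
\bibitem[Ro]{Ro} H.P. Rosenthal, \emph{On factors of $C([0,1])$ with
non-separable dual}, Israel J. Math. 13 (1972), 361--378.
\end{thebibliography}
\end{document}
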